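\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cyc}{\operatorname{cyc}}

\title[Double Dragons]{Double Dragons: \\ Combinatorics for All Toric Cluster Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai and Musiker expressed the toric cluster variables of the $dP_3$ quiver, in each of its four toric seeds, as dimer partition functions, provided that an associated six-sided contour does not cross itself. They conjectured that the remaining variables count mixed configurations of dimers and double-dimers. We prove such a formula for all toric cluster variables and all four seeds. The same rule holds for every consistent brane tiling whose toric diagram has at most six sides, and it covers the half-integer values of the hexahedron recurrence. We deduce it from a determinantal formula valid for every consistent brane tiling, in which the multiplicity of a vertex is read from the sign changes of an integer vector.
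\end{abstract}

\tableofcontents

\section{Introduction}

The cluster variables of Fomin and Zelevinsky \cite{FZ} are Laurent polynomials in any initial cluster. For cluster algebras defined by quivers their coefficients are nonnegative \cite{LS}, and one would like to know what these coefficients count. This paper studies the question for quivers that come from brane tilings \cite{FHKVW}.

A \textbf{brane tiling} $\T$ is a connected, doubly periodic bipartite graph in the plane, with bounded faces and no vertices of degree one. Its dual graph is a quiver, and we attach a variable $x_f$ to each face $f$. Mutation at a quadrilateral face $f$, with neighbors $g_1,g_2,g_3,g_4$ in cyclic order, changes the tiling by urban renewal and replaces $x_f$ by
\begin{equation}\label{eq:exch}
x_{f'}=\frac{x_{g_1}x_{g_3}+x_{g_2}x_{g_4}}{x_f}.
\end{equation}
A \textbf{toric mutation} does this at all translates of $f$ and contracts the resulting $2$-valent vertices. The variables produced by finite sequences of toric mutations are the \textbf{toric cluster variables}. We keep the variables of all faces of the plane independent. The usual toric cluster variables are obtained by identifying the variables of translated faces.

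The $dP_3$ quiver has four toric seeds, called Models 1--4, with brane tilings $\T_1,\dots,\T_4$. Lai and Musiker \cite{LM17,LM20} parameterized its toric cluster variables by points $(i,j,k)\in\Z^3$, and we write $z^{(\ell)}_{i,j,k}$ for the expansion in Model $\ell$. To each point they attached a contour with signed side lengths
\[
\phi(i,j,k)=(j+k,\,-i-j-k,\,i+k,\,j+1-k,\,-i-j-1+k,\,i+1-k).
\]
Their main theorems \cite[Theorems 3.2, 3.6, 3.9, 3.12]{LM20} express $z^{(\ell)}_{i,j,k}$ as a dimer partition function when this contour has no self-intersections. The excluded points are those where the six entries strictly alternate in sign, that is,
\begin{equation}\label{eq:range}
-k<i,\,j,\,i+j<k-1\qquad\text{or}\qquad k-1<i,\,j,\,i+j<-k.
\end{equation}
They fill two three-dimensional cones. On the axis $i=j=0$ of Model 4, the double-dimer formula of Kenyon and Pemantle \cite{KP} applies. Conjecture 8.7 of \cite{LM20} predicts a formula for Model 4 throughout \eqref{eq:range}. It should have vertices of multiplicity one, a simply-connected region of vertices of multiplicity two, and a ``taut'' condition on paths crossing that region, and it should reduce to ordinary dimers outside \eqref{eq:range}.

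We prove the following.
\begin{enumerate}
\item A formula for $z^{(\ell)}_{i,j,k}$ as a sum over taut mixed configurations, for every $(i,j,k)\in\Z^3$ and all four models, with the properties predicted by the conjecture (Theorem \ref{thm:dp3}).
\item The same formula for every consistent brane tiling whose toric diagram has at most six sides (Theorem \ref{thm:six}). This includes all reflexive polygons. With at most five sides, ordinary dimers always suffice.
\item For every consistent brane tiling, a formula for every toric cluster variable as one explicit determinant, whose expansion has one term for each contributing higher dimer configuration (Theorem \ref{thm:det}).
\item A double-dimer interpretation of all values of the hexahedron recurrence, including those at half-integer points (Corollary \ref{cor:hex}).
\end{enumerate}
In (3) the coefficient of a configuration is the absolute value of a signed sum. We do not have a subtraction-free rule for it when the toric diagram has seven or more sides.

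Section \ref{sec:param} parameterizes toric cluster variables by lattice points. Section \ref{sec:comb} constructs the subgraphs and states the theorems, and Section \ref{sec:history} discusses earlier work. The proofs occupy Section \ref{sec:proofs}, apart from one statement about Model 4, which is proved in Section \ref{sec:hex} together with the application to the hexahedron recurrence. Section \ref{sec:open} lists open questions.

\section{Parameterization by Lattice Points}\label{sec:param}

\subsection{Ordered brane tilings}

Place the indices $1,\dots,N$ in order on a circle. For $\alpha\ne\beta$, let $[\alpha,\beta]$ be the closed arc that runs from $\alpha$ to $\beta$ in the increasing direction.

\begin{definition}
An \textbf{ordering} of $\T$ assigns an arc to each edge, periodically, subject to the following condition. At each vertex $v$, black or white, the arcs of the edges in counter-clockwise order have the form $[\alpha_1,\alpha_2],[\alpha_2,\alpha_3],\dots,[\alpha_p,\alpha_1]$ and go around the circle exactly once. The corner at $v$ between $[\alpha_{t-1},\alpha_t]$ and $[\alpha_t,\alpha_{t+1}]$ has \textbf{index} $\alpha_t$. We put $S(v)=\{\alpha_1,\dots,\alpha_p\}$.
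\end{definition}

A brane tiling is consistent if and only if it is properly ordered in Gulotta's sense \cite[Proposition 4.4]{IU}. In such a tiling the zig-zag paths through any vertex have distinct nonzero homology classes, and they occur around the vertex in the cyclic order of those classes. Number the classes cyclically, and give each corner the number of the zig-zag path through it. Thus every consistent brane tiling has an ordering in which $N$ is the number of sides of its toric diagram. This is the only consequence of consistency that we use.

Let $\ep_1,\dots,\ep_N$ be the standard basis of $\Z^N$. We give each face and vertex a \textbf{position} $d\in\Z^N$ by requiring
\[
d(f)=d(w)+\ep_\alpha,\qquad d(f)=d(b)-\ep_\beta
\]
whenever $f$ has a corner of index $\alpha$ at a white vertex $w$, or of index $\beta$ at a black vertex $b$. This is Fock's discrete Abel map \cite{Fock}. To see that it exists, take an edge $wb$ with arc $[\alpha,\beta]$. Its two faces can be named $f,g$ so that the corners $(f,w),(g,b)$ have index $\alpha$ and the corners $(g,w),(f,b)$ have index $\beta$. The four conditions around the edge are then compatible, and
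\[
d(g)=d(f)+\ep_\beta-\ep_\alpha .
\]
We orient the dual arrow as $f\to g$. The same description shows that the arcs around a face, taken in a suitable direction, follow one another end to end. We normalize $d$ so that the coordinates of each face sum to $1$.

We will see in Section \ref{sec:urban} that a toric mutation produces another ordered tiling. The old faces keep their positions, and the new face in \eqref{eq:exch} has position
\begin{equation}\label{eq:newpos}
d(f')=d(g_1)+d(g_3)-d(f)=d(g_2)+d(g_4)-d(f).
\end{equation}
The \textbf{position of a toric cluster variable} is the position of the face that carries it.

\subsection{Models 1, 2, 3, and 4}

The tiling $\T_1$ is defined by the potential
\begin{align*}
W_1={}&A_{16}A_{64}A_{42}A_{25}A_{53}A_{31}+A_{14}A_{45}A_{51}+A_{23}A_{36}A_{62}\\
&-A_{16}A_{62}A_{25}A_{51}-A_{36}A_{64}A_{45}A_{53}-A_{14}A_{42}A_{23}A_{31},
\end{align*}
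whose positive terms are the white vertices. It has the following ordering with $N=6$:
\[
\begin{array}{llllll}
A_{25}:[1,2], & A_{53}:[2,3], & A_{31}:[3,4], & A_{16}:[4,5], & A_{64}:[5,6], & A_{42}:[6,1],\\
A_{14}:[1,3], & A_{45}:[3,5], & A_{51}:[5,1], & A_{23}:[4,6], & A_{36}:[6,2], & A_{62}:[2,4].
\end{array}
\]
Translations change positions by the lattice
\[
\Lambda=\{(p,\,p+q,\,q,\,-p,\,-p-q,\,-q):p,q\in\Z\}.
\]
Modulo $\Lambda$, the faces labeled $1,\dots,6$ have positions $\ep_4,\ep_1,\ep_3,\ep_6,\ep_2,\ep_5$. Successive toric mutations at the faces $1$, $4$, $3$ give $\T_2$, $\T_3$, $\T_4$.

Define
\[
\psi(n)_\gamma=n_{\gamma-1}-n_\gamma+n_{\gamma+1}\quad(\gamma\bmod 6),\qquad
n(i,j,k)=(-j,\,k,\,-i,\,0,\,1+i+j-k,\,0).
\]
Then $\ker\psi=\Lambda$ and $\psi(n(i,j,k))=\phi(i,j,k)$. The vectors $n(i,j,k)$ represent each class modulo $\Lambda$ of coordinate sum $1$ exactly once. Table \ref{tab} lists the vertices of the four tilings. Since $d(v)$ and $S(v)$ determine the faces and neighbors of $v$, the table describes the tilings completely.

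\begin{table}[ht]
\centering\small
$\begin{array}{l|l|c|cccc}
 & d(v) \bmod \Lambda & \psi(d(v)) & \T_1 & \T_2 & \T_3 & \T_4\\ \hline
\text{white} & 0 & (0,0,0,0,0,0) & 123456 & 12356 & 1235 & 125\\
& \ep_5-\ep_2 & (-1,1,-1,1,-1,1) & 246 & 246 & 2456 & 245\\
& \ep_4-\ep_1 & (1,-1,1,-1,1,-1) & 135 & & & \\
& \ep_3-\ep_1 & (1,0,-1,1,0,-1) & & 145 & & \\
& \ep_5-\ep_1 & (1,-1,0,1,-1,0) & & 134 & 134 & 134\\
& \ep_5-\ep_4 & (0,0,-1,2,-2,1) & & & 146 & 146\\
& \ep_5-\ep_3 & (0,-1,1,0,-1,1) & & & & 356\\
& \ep_5-\ep_6 & (-1,0,0,1,-2,2) & & & & 236\\ \hline
\text{black} & \ep_4+\ep_5 & (0,0,1,0,0,1) & 1245 & 124 & 124 & 124\\
& \ep_5+\ep_6 & (1,0,0,1,0,0) & 2356 & 23456 & 2346 & 346\\
& \ep_3+\ep_4 & (0,1,0,0,1,0) & 1346 & 146 & & \\
& \ep_3+\ep_5 & (0,1,-1,2,-1,1) & & 135 & 1356 & 136\\
& \ep_1+\ep_5 & (-1,1,0,1,-1,2) & & & 145 & 145\\
& \ep_2+\ep_5 & (1,-1,1,1,-1,1) & & & & 256\\
& 2\ep_5 & (0,0,0,2,-2,2) & & & & 235
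\end{array}$
\medskip
\caption{The vertices of the four models up to translation. The last four columns give $S(v)$. A blank means that the vertex does not occur.}\label{tab}
\end{table}

The variable $z^{(\ell)}_{i,j,k}$ has position $n(i,j,k)$ modulo $\Lambda$. To check this, give $x_f$ the degree $d(f)\in\Z^6/\Lambda$. By \eqref{eq:newpos}, every toric cluster variable is homogeneous, with degree equal to its position. The initial variables of Model 1 have the degrees $n(\cdot)$ of the six points
\[
(0,-1,1),\ (0,-1,0),\ (-1,0,0),\ (-1,0,1),\ (0,0,1),\ (0,0,0)
\]
assigned to them in \cite{LM20}. The product formula \cite[Theorem 2.1]{LM20} reads
\[
z^{(1)}_{i,j,k}=x_rA^{\lfloor (q+i+2j)/3\rfloor}B^{\lfloor (q+2i+j)/3\rfloor}C^{\lfloor q/3\rfloor}D^{\lfloor (k-1)^2/4\rfloor}E^{\lfloor k^2/4\rfloor},\qquad q=i^2+ij+j^2+1,
\]
where $r=6,4,2,5,3,1$ according as $2(i-j)+3k\equiv0,1,\dots,5\pmod 6$. The Laurent polynomials $A,B,C,D,E$ defined there shift the degree $(i,j,k)$ by $(-1,2,0)$, $(2,-1,0)$, $(-1,-1,0)$, $(0,0,-2)$, $(0,0,2)$. Adding these contributions gives the degree $n(i,j,k)$. The other models expand the same variables in other seeds.

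\section{Constructing Subgraphs from Sign Changes}\label{sec:comb}

\subsection{Multiplicities and weights}

Fix an ordered brane tiling $\T$ and a vector $n\in\Z^N$ with coordinate sum $1$.

\begin{definition}
The \textbf{sign vector} $s(f)\in\{-,0,+\}^N$ of a face is the vector of signs of $n-d(f)$. For an edge or a vertex, the $\gamma$th entry of the sign vector is $+$ (resp.\ $-$) if some incident face has $+$ (resp.\ $-$) there, and it is $0$ otherwise.
\end{definition}

No conflict arises, because each coordinate of $d$ takes at most two consecutive values on the faces at a vertex. Explicitly,
\begin{equation}\label{eq:rule}
\parbox{0.85\textwidth}{$s(v)$ is the vector of signs of $n-d(v)$, except that a zero at an index in $S(v)$ becomes $-$ if $v$ is white and $+$ if $v$ is black.}
\end{equation}
For an edge $e=wb$ with arc $[\alpha,\beta]$, the same rule applied at either end, with $\{\alpha,\beta\}$ in place of $S(v)$, gives $s(e)$. This has three consequences.
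\begin{itemize}
\item[(S1)] The entries of $s(e)$ at $\alpha$ and $\beta$ are nonzero.
\item[(S2)] The vector $s(w)$ is obtained from $s(e)$ by changing some zeros outside $[\alpha,\beta]$ to $-$. The vector $s(b)$ is obtained by changing some zeros outside $[\alpha,\beta]$ to $+$.
\item[(S3)] Both signs occur in $s(e)$, and hence in $s(w)$ and $s(b)$. Indeed, for at least one face $f$ at $e$, the vector $n-d(f)$ is nonzero with sum zero.
\end{itemize}

Read a sign vector $s$ containing both signs around the circle, skipping zeros. It breaks into alternating positive and negative \textbf{blocks}. Let $\rho(s)$ be the number of positive blocks minus one. We call $\rho(v)=\rho(s(v))$ the \textbf{multiplicity} of the vertex $v$, and $\rho(e)=\rho(s(e))$ the \textbf{capacity} of the edge $e$. By (S2), the capacity of an edge is at most the multiplicity of either end.

\begin{definition}
The subgraph $\G(n)$ consists of the vertices and edges with $\rho>0$. A \textbf{configuration} is a function $\omega$ on the edges, with integer values $0\le\omega(e)\le\rho(e)$, such that $\sum_{e\ni v}\omega(e)=\rho(v)$ at every vertex $v$. Its \textbf{weight} is
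\[
\wt(\omega)=\prod_e (x_fx_g)^{-\omega(e)},
\]
where $f$ and $g$ are the faces at $e$.
\end{definition}

\begin{definition}
Let $c(e)$ be the number of \textbf{descents}, meaning changes from $+$ to $-$ with zeros skipped, in the part of $s(e)$ along the arc of $e$. For a face $f$ with $2p_f$ sides put
\[
a_f=\sum_{e\in\partial f}c(e)-(p_f-1).
\]
The \textbf{covering monomial} is $m(n)=\prod_f x_f^{a_f}$.
\end{definition}

By (S1) and (S2), the descents of $s(v)$ are divided among the arcs at $v$. Therefore
\begin{equation}\label{eq:desc}
\sum_{e\ni v}c(e)=\rho(v)+1.
\end{equation}
If $s(f)$ has no zeros, Lemma \ref{lem:geo}(a) below gives $a_f=(p_f-1)\rho(s(f))$. So a $2p$-gon in the region of multiplicity one counts as $p-1$ quadrilaterals, as it does in \cite{LM20}.

\subsection{Toric diagrams with at most six sides}

Suppose that $N\le6$. Then every multiplicity is at most $2$. We call a vertex \textbf{simple} if $\rho(v)=1$ and \textbf{double} if $\rho(v)=2$. A vertex is double exactly when $N=6$ and its sign vector is $(+,-,+,-,+,-)$ or $(-,+,-,+,-,+)$. A configuration is a disjoint union of doubled edges, cycles of double vertices, and paths with simple ends and double interior vertices.

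Let $e$ be an edge of $\G(n)$ that joins a simple vertex to a double vertex. By (S2), the vector $s(e)$ has exactly one zero, say at the index $\gamma$. We call $\gamma\bmod 3$ the \textbf{type} of $e$.

\begin{definition}
A configuration is \textbf{taut} if, in each of its paths that contains a double vertex, the first and last edges have different types. We write $\cyc(\omega)$ for the number of cycles of $\omega$. Doubled edges are not counted as cycles.
\end{definition}

\begin{theorem}\label{thm:six}
Let $\T$ be an ordered brane tiling with $N\le 6$, and let $\tau$ be a toric cluster variable with position $n$. Then $\G(n)$ is finite, and
\begin{equation}\label{eq:main}
\tau=m(n)\sum_{\omega\ \mathrm{taut}}2^{\cyc(\omega)}\wt(\omega).
\end{equation}
If $N\le5$, the sum runs over the perfect matchings of $\G(n)$.
\end{theorem}

\begin{theorem}\label{thm:dp3}
Let $\ell\in\{1,2,3,4\}$ and $(i,j,k)\in\Z^3$. Construct $\G(n)\subset\T_\ell$ for $n=n(i,j,k)$, and give every face labeled $r$ the variable $x_r$.
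\begin{enumerate}
\item[(a)] The variable $z^{(\ell)}_{i,j,k}$ equals the right side of \eqref{eq:main}.
\item[(b)] If $(i,j,k)$ lies outside the range \eqref{eq:range}, there are no double vertices, and the sum runs over the perfect matchings of $\G(n)$.
\item[(c)] In Model 4 the double vertices, if there are any, form a simply-connected region. That is, they induce a connected subgraph, and every vertex enclosed by a cycle of this subgraph is double.
\end{enumerate}
\end{theorem}

\begin{remark}
Conjecture 8.7 of \cite{LM20} leaves the general taut condition unspecified, and Theorem \ref{thm:dp3} supplies one. Our subgraphs are defined by inequalities rather than by drawing contours. We do not claim that they agree edge for edge with those of \cite[Definition 8.4]{LM20}.
\end{remark}

\subsection{Arbitrary toric diagrams}

For a sign vector $s$ containing both signs, let $V(s)$ be the group of integer combinations of its positive blocks with coefficient sum zero. It is free of rank $\rho(s)$. Suppose that $s\le s'$ entrywise, for the order $-<0<+$. Then each positive block of $s$ lies in a positive block of $s'$, which gives a map $V(s)\to V(s')$. These maps are compatible with composition. Changing zeros to $+$ gives a split injection, and changing $-$ entries to zeros gives a surjection.

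Write $V(v)=V(s(v))$ and $V(e)=V(s(e))$. By (S2), an edge $e=wb$ determines a map of rank $\rho(e)$,
\[
\iota_e: V(w)\twoheadrightarrow V(e)\hookrightarrow V(b).
\]
If $e$ has arc $[\alpha,\beta]$, let $\kappa(e)=1$ when $\alpha<\beta$ and $\kappa(e)=-1$ when $\alpha>\beta$. When $\G(n)$ is finite, define
\[
K(z)=\sum_e\kappa(e)\,z_e\,\iota_e:\ \bigoplus_{w\text{ white}}V(w)\longrightarrow\bigoplus_{b\text{ black}}V(b),
\]
with one indeterminate $z_e$ for each edge. We take its determinant in integer bases, so it is defined up to sign. We set it to $1$ for the empty matrix and to $0$ for a non-square matrix. Every monomial of $\det K(z)$ has the form $\prod_e z_e^{\omega(e)}$ for a configuration $\omega$. Let $\nu(\omega)$ be the absolute value of its coefficient. Finally, let $K$ be the matrix obtained by setting $z_e=1/(x_fx_g)$, where $f,g$ are the faces at $e$.

\begin{theorem}\label{thm:det}
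Let $\T$ be any ordered brane tiling, and let $\tau$ be a toric cluster variable with position $n$. Then $\G(n)$ is finite, almost all $a_f$ vanish, and
\[
\tau=\pm\, m(n)\det K=m(n)\sum_\omega\nu(\omega)\wt(\omega).
\]
Distinct configurations have distinct weights. In particular, $\tau$ depends only on $n$, and its nonzero Laurent coefficients are exactly the nonzero numbers $\nu(\omega)$.
\end{theorem}

\section{Earlier Work and its Relation to These Results}\label{sec:history}

Speyer \cite{Spe} solved the octahedron recurrence by perfect matchings, which corresponds to the case $N=4$. Our proof follows his plan of showing that a partition function is invariant under urban renewal. Dimer formulas for $dP_3$ were developed in \cite{LMNT,LM17,LM20}, and for $dP_2$ in \cite{GLVY}. Chiang, Musiker and Nguyen \cite{CMN} added principal coefficients in Model 1, again for contours without self-intersections. Recently Berggren, Borodin and George \cite{BBG} constructed finite dimer regions for arbitrary Newton polygons and found their inverse Kasteleyn matrices. Their regions are required to have simple boundary.

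Taut double-dimer configurations originate with Kenyon and Pemantle \cite{KP}. Our taut condition is a version of the tripartite pairing condition of Kenyon and Wilson \cite{KW}, for which Jenne \cite{Jen} proved a condensation identity. Its relevance to $dP_3$ is noted in \cite{LM20}. Joint work of Jenne, Lai and Musiker on double-dimers for $dP_3$ was presented in \cite{Mus}, and the idea of treating self-intersecting contours by tripartite pairings is theirs. We know of no published proof of the conjecture. Our argument does not use condensation.

Several of our tools come from elsewhere. Kasteleyn matrices with varying vertex multiplicities are due to Kenyon and Ovenhouse \cite{KO}, in whose language $\nu(\omega)$ is the absolute value of a multiweb trace. Higher dimer covers also compute twists on Grassmannians \cite{BCGMMW}. The treatment of urban renewal as a row operation is that of \cite{AGPR}. Lemma \ref{lem:geo} adapts the plabic tilings of \cite{OPS}, and the matchings in Lemma \ref{lem:inj} are analogues of those of Muller and Speyer \cite{MS}. The groups $V(s)$ were suggested by the cohomology of line bundles on toric surfaces, in view of the description of the Kasteleyn operator in \cite{GGK}.

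\section{Proof of Theorems \ref{thm:six}, \ref{thm:dp3}, and \ref{thm:det}}\label{sec:proofs}

When $\G(n)$ is finite, put $Z(\T,n)=m(n)\det K$, defined up to sign. We first show that $Z=\pm x_f$ when $n$ is the position of a face $f$. We then show that $Z$ is unchanged by toric mutations.

\subsection{The initial variables}

\begin{lemma}\label{lem:geo}
Let $\T$ be an ordered brane tiling.
\begin{enumerate}
\item[(a)] The arcs around a face $f$ go around the circle $p_f-1$ times.
\item[(b)] Distinct faces have distinct positions.
\item[(c)] If $n$ is the position of a face, then $\rho(v)=0$ for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_N$ be the vertices of a strictly convex polygon in counter-clockwise order, and put $\Pi(f)=\sum_\gamma d(f)_\gamma P_\gamma$. The faces at a vertex $v$ are sent, in counter-clockwise order, to the corners of a translate of $\pm\operatorname{conv}\{P_\gamma:\gamma\in S(v)\}$. We call this the polygon of $v$. It is a segment if $v$ is $2$-valent.

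Extend $\Pi$ to a continuous map of the plane, compatible with translations, which sends the dual cell of $v$ onto the polygon of $v$. For $\deg v\ge3$ we take it to be an orientation-preserving homeomorphism on that cell. Then $\Pi$ is the sum of a linear map and a periodic map. The image of a fundamental domain has positive signed area, so the linear part has positive determinant. Hence $\Pi$ is proper of degree one, and a generic point lies in exactly one polygon.

The polygons at $f$ follow one another counter-clockwise around $\Pi(f)$. At least one of them is not a segment, so their total angle is a positive multiple of $2\pi$, and they cover a neighborhood of $\Pi(f)$. Since generic points are covered only once, the total angle is $2\pi$, the map $\Pi$ is injective on faces, and $\Pi(f)$ is never an interior point of a polygon. This proves (b).

For (a), take the $P_\gamma$ to be a regular polygon, and give the circle total length $1$. A corner between arcs of lengths $\lambda,\lambda'$ then has angle $\pi(1-\lambda-\lambda')$. The $2p_f$ angles at $f$ sum to $2\pi$, so the lengths of the arcs sum to $p_f-1$.

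For (c), suppose that $n=d(f_0)$ and $\rho(v)>0$. A $2$-valent vertex has the same sign vector as its edges, so by moving along edges we may assume $\deg v\ge3$. Let $u$ be $n$ minus the average position of the faces at $v$. It has sum zero and sign vector $s(v)$. It suffices to choose the $P_\gamma$ with $\sum u_\gamma P_\gamma=0$, because $\Pi(f_0)$ is then an interior point of the polygon of $v$.

Cut the circle into intervals, one for each block of $u$. There are at least four, and the sums of $u$ over them alternate in sign. While there are more than four, merge an interval of smallest absolute sum with its two neighbors. This preserves alternation. We end with intervals $I_1,\dots,I_4$ with sums $\sigma_1,\sigma_3>0>\sigma_2,\sigma_4$. The points
\[
Q_1=(1/\sigma_1,0),\quad Q_2=(0,-1/\sigma_2),\quad Q_3=(-1/\sigma_3,0),\quad Q_4=(0,1/\sigma_4)
\]
form a convex quadrilateral with $\sum\sigma_jQ_j=0$. For each $j$ choose a strictly convex chain of points $R_\gamma$, $\gamma\in I_j$, whose edge directions lie strictly between those of the two sides at $Q_j$. Translate it so that $\sum_{\gamma\in I_j}u_\gamma R_\gamma=0$, which is possible because $\sigma_j\neq0$. For small $\eta>0$, the points $P_\gamma=Q_j+\eta R_\gamma$ have the required properties.
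\end{proof}

\begin{lemma}\label{lem:af}
If $n=d(f)$, then $a_f=1$. If $n\ne d(f)$ and every edge of $f$ has capacity $0$, then $a_f=0$.
\end{lemma}

\begin{proof}
Follow the arcs around $f$, reading the entries of $s(f)$. At a corner where the entry is zero, insert $+$ if the corner is white and $-$ if it is black. Then $\sum_{e\in\partial f}c(e)$ is the number of descents of the resulting cyclic word. If $n=d(f)$, the word is $(+-)^{p_f}$, and so $a_f=1$.

In the second case $s(f)$ contains both signs. It has exactly one descent, since it arises from $s(e)$ by erasing entries. By Lemma \ref{lem:geo}(a), the word has $p_f-1$ descents before the insertions.

Consider the signs inserted between two consecutive letters $\sigma,\sigma'$ of that word. They come from consecutive corners of $f$. They can create new sign changes in only two ways. Either $\sigma'=\sigma$ and some inserted sign is $-\sigma$, or $\sigma'=-\sigma$ and two consecutive inserted signs are $-\sigma,\sigma$ in this order. In the first case, an edge at that corner has positive capacity. In the second, the edge joining the two corners has positive capacity. Both are excluded, so $a_f=0$.
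\end{proof}

It follows that $m(n)$ is a finite product whenever $\G(n)$ is finite. If $n=d(f_0)$, then $K$ is empty and
\begin{equation}\label{eq:base}
Z(\T,n)=\pm x_{f_0}.
\end{equation}

\subsection{Splitting a vertex}

Choose two corners at a vertex $v$, with indices $\alpha,\beta$ and faces $f,g$. Split $v$ along these corners into two vertices $v',v''$ of the same color, joined through a new $2$-valent vertex $y$. The old edges keep their arcs, and the two new edges $e',e''$ receive the arcs $[\beta,\alpha]$ and $[\alpha,\beta]$. Thus
\[
S(v')=S(v)\cap[\alpha,\beta],\qquad S(v'')=S(v)\cap[\beta,\alpha].
\]
This operation and its inverse preserve the ordering condition and the positions of all faces.

\begin{lemma}\label{lem:split}
Splitting all translates of a vertex preserves the finiteness of $\G(n)$, and preserves $Z$ up to sign. The same holds for the inverse operation.
\end{lemma}

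\begin{proof}
First consider a single black vertex $v$. We claim that the sequence
\begin{equation}\label{eq:MV}
0\to V(y)\to V(v')\oplus V(v'')\to V(v)\to0
\end{equation}
is exact, where the first map has opposite signs on the two summands.

By \eqref{eq:rule}, the four sign vectors have the same negative entries. So their positive blocks can be identified with sets $B_y,B',B'',B$ of intervals between consecutive negative entries. Clearly $B=B'\cup B''$ and $B_y\subseteq B'\cap B''$. An interval of $B'\cap B''$ that is not in $B_y$ would meet the interiors of both $[\alpha,\beta]$ and $[\beta,\alpha]$, so it would contain $\alpha$ or $\beta$. By (S1), $s(y)$ would be $+$ at that index, a contradiction. Thus $B'\cap B''=B_y$. This set is nonempty by (S3), and \eqref{eq:MV} follows.

Since $\kappa(e')=-\kappa(e'')$, the new columns of the matrix are the first map of \eqref{eq:MV} multiplied by $\pm1/(x_fx_g)$. The map induced by the other columns on the cokernel is the old matrix. So $\det K$ is multiplied by $\pm(x_fx_g)^{-\rho(y)}$. By \eqref{eq:desc}, each of $a_f$ and $a_g$ increases by $c(e')+c(e'')-1=\rho(y)$. Hence $Z$ is unchanged up to sign.

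Now let $v$ be white. Send each negative block to the positive block after it minus the positive block before it. This identifies $V(s)$ with the integer functions on the negative blocks, modulo constants. Changing $-$ entries to zeros becomes restriction of functions. The argument above, with the signs exchanged, shows that the negative blocks of $v$ and of $y$ are the union and the intersection of those of $v'$ and $v''$. Therefore
\[
0\to V(v)\to V(v')\oplus V(v'')\to V(y)\to0
\]
is exact. The new rows of the matrix are the last map multiplied by $\pm1/(x_fx_g)$, and we conclude as before.

In both cases $\rho(v)=0$ if and only if $\rho(v')=\rho(v'')=\rho(y)=0$, and then the splitting changes neither $K$ nor $m(n)$. So finiteness is preserved in both directions. Only finitely many translates have any effect, and we treat them one at a time.
\end{proof}

\subsection{Urban renewal}\label{sec:urban}

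By Lemma \ref{lem:geo}(a), the corner indices of a quadrilateral face are distinct and in cyclic order. Call them $\alpha_1<\alpha_2<\alpha_3<\alpha_4$. Crossing an edge exchanges the roles of the white and black corner indices, so the face is not adjacent to any of its translates.

Split its four vertices so that they become trivalent. Up to such splittings and their inverses, urban renewal exchanges the following two pictures, which are the two sides of the spider move of \cite{GK}. Subscripts are read modulo $4$, and $y\in\Z^N$ is a fixed vector.
\begin{itemize}
\item Both pictures have white vertices $w_1,\dots,w_4$, with $d(w_i)=y+\ep_{\alpha_i}$. Each has one outer edge, with arc $[\alpha_{i-1},\alpha_{i+1}]$. The four outer faces are $f_{12},f_{23},f_{34},f_{14}$, where $d(f_{ij})=y+\ep_{\alpha_i}+\ep_{\alpha_j}$.
\item The first picture has black vertices $b_1,b_3$ and central face $f_{24}$. The second has black vertices $b_2,b_4$ and central face $f_{13}$.
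\item The vertex $b_l$ is joined to the three $w_i$ with $i\ne l$. If $\{i,j,k,l\}=\{1,2,3,4\}$, the edge $w_ib_l$ separates $f_{ij}$ from $f_{ik}$. Its arc is the one between $\alpha_j$ and $\alpha_k$ that avoids $\alpha_i$.
\end{itemize}
Both pictures satisfy the ordering condition, and \eqref{eq:newpos} holds. Writing $x_{ij}$ for the variable of $f_{ij}$, the exchange relation is
\begin{equation}\label{eq:plucker}
x_{13}x_{24}=x_{12}x_{34}+x_{14}x_{23}.
\end{equation}

\begin{lemma}\label{lem:urban}
Exchanging the two pictures at all translates, in either direction, preserves the finiteness of $\G(n)$, and preserves $Z$ up to sign.
\end{lemma}

\begin{proof}
We first treat a single exchange. Primes refer to the second picture.

\emph{Step 1: Sign vectors.} Let $\hat s$ combine the sign vectors of all six faces $f_{ij}$, by the rule used for a vertex. It is nonzero at all four indices $\alpha_i$. Put $W=V(\hat s)$ and $\hat\rho=\rho(\hat s)$.

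Let $\hat s_i$ be $\hat s$ with the $+$ at $\alpha_i$ erased if $(n-y)_{\alpha_i}=1$, and with no change otherwise. Let $\hat s^{\,l}$ be $\hat s$ with the $-$ at $\alpha_l$ erased if $(n-y)_{\alpha_l}=0$, and with no change otherwise. Let $\hat s_i^{\,l}$ be the result of both operations. From the definitions:
\begin{itemize}
\item a trivalent $w_i$ has sign vector $\hat s_i$, and $b_l$ has sign vector $\hat s^{\,l}$;
\item the edge $w_ib_l$ has sign vector $\hat s_i^{\,l}$;
\item the outer edge at $w_i$, and $w_i$ itself when it is $2$-valent, have sign vector $\hat s_i^{\,i+2}$.
\end{itemize}
Write $V_i$, $W^l$, $V_i^l$ for the groups of $\hat s_i$, $\hat s^{\,l}$, $\hat s_i^{\,l}$. We have $V_i\subseteq W$.

The kernel of $W\to W^l$ has rank $\delta_l\in\{0,1\}$. It is nonzero exactly when the entry at $\alpha_l$ is erased and forms a block by itself. In that case it is generated by the difference of the two adjacent positive blocks. This depends only on the entries in $[\alpha_{l-1},\alpha_{l+1}]$, where $\hat s$ and $\hat s_{l+2}$ agree. Hence the inclusion $V_{l+2}\subseteq W$ identifies the kernel of $V_{l+2}\to V_{l+2}^l$ with the kernel of $W\to W^l$.

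\emph{Step 2: Enlarging the matrices.} In each picture, place $V_i$ at every $w_i$ and $W$ at both black vertices. Use the inclusions $V_i\subseteq W$ on the inner edges. On the outer edges use the old maps, through $V_i\to V_i^{i+2}$. Call the resulting matrices $\hat K$ and $\hat K'$.

The kernel added at the $2$-valent vertex $w_{l+2}$ is killed by the outer edge. The inner edge maps it isomorphically to the kernel added at $b_l$. The quotient by these kernels is the original matrix. Therefore
\begin{equation}\label{eq:hat}
\begin{aligned}
\det K&=\pm(x_{12}x_{14})^{\delta_3}(x_{23}x_{34})^{\delta_1}\det\hat K,\\
\det K'&=\pm(x_{12}x_{23})^{\delta_4}(x_{14}x_{34})^{\delta_2}\det\hat K'.
\end{aligned}
\end{equation}

\emph{Step 3: A row operation.} The matrices $\hat K$ and $\hat K'$ differ only in two block rows. If $i<j<k$ are the subscripts other than $l$, the row of $b_l$ has the coefficients $r_l/(x_{ij}x_{ik}x_{jk})$ at $w_1,\dots,w_4$, where
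\begin{align*}
r_1&=(0,\,x_{34},\,-x_{24},\,x_{23}), & r_3&=(x_{24},\,-x_{14},\,0,\,x_{12}),\\
r_2&=(x_{34},\,0,\,-x_{14},\,x_{13}), & r_4&=(x_{23},\,-x_{13},\,x_{12},\,0).
\end{align*}
By \eqref{eq:plucker},
\[
x_{24}r_4=x_{23}r_3-x_{12}r_1,\qquad x_{24}r_2=x_{34}r_3+x_{14}r_1 .
\]
This change of rows has determinant $x_{13}/x_{24}$. Taking the denominators into account multiplies it by $x_{24}^2/x_{13}^2$. Each block row takes values in $W$, so
\begin{equation}\label{eq:row}
x_{24}^{\hat\rho}\det\hat K=\pm x_{13}^{\hat\rho}\det\hat K'.
\end{equation}

\emph{Step 4: Covering monomials.} Let $c_j$ be the number of descents of $\hat s$ along $[\alpha_j,\alpha_{j+1}]$. An inner edge with this arc has $c(e)=c_j$. The edge $w_{l+2}b_l$ has $c(e)=c_{l-1}+c_l-\delta_l$. So in either picture the central face has exponent
\[
c_1+c_2+c_3+c_4-1=\hat\rho.
\]
The two inner edges of $f_{12}$ contribute $c_2+c_3+c_4-\delta_3$ in the first picture and $c_2+c_3+c_4-\delta_4$ in the second. Hence $a_{f_{12}}+\delta_3=a'_{f_{12}}+\delta_4$, and likewise for the other three outer faces. These identities, with \eqref{eq:hat} and \eqref{eq:row}, give $Z=\pm Z'$.

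Finally, if $\hat\rho=0$, all the groups in both pictures vanish, and the exchange changes neither $K$ nor $m(n)$. Since $\hat\rho$ is the exponent of the central face, Lemma \ref{lem:af} shows that $\hat\rho>0$ for only finitely many translates. So finiteness is preserved, and we may treat these translates one at a time.
\end{proof}

\subsection{Proof of Theorem \ref{thm:det}}

\begin{lemma}\label{lem:inj}
Let $\varphi$ be a finitely supported function on the edges of an ordered brane tiling. If its sum is zero at every vertex and around every face, then $\varphi=0$.
\end{lemma}

\begin{proof}
The dual arrows around each vertex form a directed cycle. So any function with zero vertex sums can be written as $h(g)-h(f)$ on the edge dual to $f\to g$, for some function $h$ on the faces. Its sum around a face $f$ is then
\[
(Bh)(f)=\sum_{f\to g}h(g)-\sum_{g\to f}h(g),
\]
and the operator $B$ is skew-symmetric. For $\varphi$ we may take $h$ finitely supported, and $Bh=0$.

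Fix a face $f_0$, and compute the descents $c(e)$ for $n=d(f_0)$. By Lemma \ref{lem:geo}(c) and \eqref{eq:desc}, they sum to $1$ at each vertex. Let $\mu$ be the indicator function of the edges with $\kappa(e)=-1$, which are those whose arc passes from $N$ to $1$. It sums to $1$ at each vertex, and to $p_f-1$ around each face $f$. So $c-\mu$ comes from a function $H$ on the faces, with $(BH)(f)=a_f$. By Lemma \ref{lem:af}, $BH$ is the indicator function of $f_0$. Hence
\[
h(f_0)=\langle h,BH\rangle=-\langle Bh,H\rangle=0.\qedhere
\]
\end{proof}

Let $\tau$ be carried by a face of a tiling $\T'$ obtained from $\T$ by toric mutations, and let $n$ be its position. By \eqref{eq:base}, $Z(\T',n)=\pm\tau$. Undoing the mutations and applying Lemmas \ref{lem:split} and \ref{lem:urban}, we find that $\G(n)\subset\T$ is finite and that $\tau=\pm m(n)\det K$.

If two configurations have the same weight, their difference satisfies the hypotheses of Lemma \ref{lem:inj}. So distinct configurations have distinct weights, and the coefficient of $m(n)\wt(\omega)$ in $\tau$ is $\pm\nu(\omega)$.

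To fix the signs we use the theorem of Lee and Schiffler \cite{LS}: every cluster variable of a finite quiver has nonnegative Laurent coefficients in every cluster. It applies to $\tau$. Indeed, $\tau$ arises in finitely many local steps. So the quotient by a sufficiently sparse sublattice of translations identifies none of the variables involved. On that quotient, each toric mutation is a finite sequence of ordinary mutations of the dual quiver, with its $2$-cycles removed. Thus every coefficient is $+\nu(\omega)$. \qed

\subsection{Proof of Theorem \ref{thm:six}}

We compute $\nu(\omega)$. Setting $z_e=0$ outside the support of $\omega$ makes $K(z)$ block diagonal, with one block for each connected component of $\omega$. So $\nu(\omega)$ is a product over these components.

If an edge joins two double vertices, then (S1) and (S2) force it to have the same alternating sign vector $\sigma$ as both of its ends. Its map $\iota_e$ is the identity of $V=V(\sigma)\cong\Z^2$.

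A doubled edge therefore contributes $1$. So does an edge between two simple vertices, since $\iota_e$ is then an isomorphism. The block of a cycle is a scalar matrix tensored with the identity of $V$. Its determinant is $(z^{M_1}\pm z^{M_2})^2$, where $M_1,M_2$ are the two perfect matchings of the cycle and $z^M=\prod_{e\in M}z_e$. So a cycle contributes $2$.

It remains to treat paths through double vertices. For $t\in\Z/3$, one of the two indices congruent to $t$ carries $+$ in $\sigma$ and the other carries $-$. Call the first one $\gamma_t$. Let $L_t\subset V$ be generated by $[\gamma_{t+1}]-[\gamma_{t+2}]$. This subgroup has two descriptions.
\begin{itemize}
\item It consists of the elements in which $[\gamma_t]$ has coefficient zero.
\item It is generated by the difference of the two blocks next to the negative index $\gamma_t+3$.
\end{itemize}
By the first, an edge of type $t$ from a simple white vertex to a double black vertex maps isomorphically onto $L_t$. By the second, an edge of type $t$ from a double white vertex to a simple black vertex is surjective with kernel $L_t$.

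Take a path whose end edges have types $t$ and $t'$, and eliminate the identity blocks along it. According to the colors of its ends, what remains is one of the natural maps
\[
L_t\oplus L_{t'}\to V,\qquad L_t\to V/L_{t'},\qquad V\to V/L_t\oplus V/L_{t'},
\]
up to signs and edge variables. We have $V=L_t\oplus L_{t'}$ whenever $t\neq t'$. So each of these maps has determinant $\pm1$ if $t\ne t'$, and $0$ if $t=t'$.

Thus $\nu(\omega)=2^{\cyc(\omega)}$ if $\omega$ is taut, and $\nu(\omega)=0$ otherwise. Theorem \ref{thm:det} now gives \eqref{eq:main}. If $N\le5$, there are no double vertices. \qed

\subsection{Proof of Theorem \ref{thm:dp3}(a) and (b)}

Part (a) is Theorem \ref{thm:six}, combined with the identification of positions in Section \ref{sec:param}.

For (b), let $v$ be a double vertex with sign vector $\sigma$, and let $u=n-d(v)$. We show that
\begin{equation}\label{eq:alt}
-\sigma_\gamma\,\phi(i,j,k)_\gamma\ge1\qquad\text{for all }\gamma .
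\end{equation}
Since $\sigma$ alternates, this places $(i,j,k)$ in the range \eqref{eq:range}.

From $\phi(i,j,k)=\psi(u)+\psi(d(v))$ we obtain
\[
-\sigma_\gamma\,\phi(i,j,k)_\gamma=|u_{\gamma-1}|+|u_\gamma|+|u_{\gamma+1}|-\sigma_\gamma\,\psi(d(v))_\gamma .
\]
Let $\chi_\gamma=1$ if $\gamma\notin S(v)$, and $\chi_\gamma=0$ otherwise. Suppose that $v$ is white. By \eqref{eq:rule}, $|u_\gamma|\ge1$ when $\sigma_\gamma=+$, and $|u_\gamma|\ge\chi_\gamma$ when $\sigma_\gamma=-$. So \eqref{eq:alt} holds, for either choice of $\sigma$, provided that $\xi=\psi(d(v))$ satisfies
\[
-1-\chi_\gamma\ \le\ \xi_\gamma\ \le\ \chi_{\gamma-1}+\chi_{\gamma+1}\qquad\text{for all }\gamma .
\]
For black $v$ the same argument requires these inequalities for $\xi=-\psi(d(v))$. They hold for every entry of Table \ref{tab}. \qed

\section{Model 4 and the Hexahedron Recurrence}\label{sec:hex}

The tiling $\T_4$ is the $4$-$6$-$12$ graph. Its squares are labeled $1,2,3$, its hexagons $4,5$, and its dodecagons $6$. Each vertex lies on exactly one hexagon, and each square joins a hexagon labeled $4$ to a hexagon labeled $5$.

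\begin{proof}[Proof of Theorem \ref{thm:dp3}(c)]
By \eqref{eq:alt}, all double vertices have the same sign vector $\sigma$. The half-turn about a dodecagon adds $3$ to all indices and exchanges the two kinds of hexagon. So we may assume that $\sigma=(-,+,-,+,-,+)$.

For a face $f$ put $U(f)_\gamma=\sigma_\gamma(n-d(f))_\gamma$. A vertex is double exactly when the entrywise maximum of $U$ over its three faces is positive in every entry. The corners of the hexagons, starting at a white corner for the label $4$ and at a black corner for the label $5$, are as follows:
\[
\begin{array}{l|cccccc}
\text{label 4: index} & 1&4&5&2&3&6\\
\phantom{\text{label 4: }}S(v) &146&145&245&235&236&136\\ \hline
\text{label 5: index} & 1&2&5&6&3&4\\
\phantom{\text{label 5: }}S(v) &124&125&256&356&346&134
\end{array}
\]
It follows that the maximum is $U(g)$ for a vertex on a hexagon $g$ labeled $4$. It is $U(h)+\mathbf 1_{S(v)}$ for a vertex $v$ on a hexagon $h$ labeled $5$, where $\mathbf 1_S=\sum_{\gamma\in S}\ep_\gamma$.

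So the vertices of $g$ are either all double, in which case we call $g$ \textbf{full}, or none is double. The hexagons labeled $4$ form a triangular lattice. In the coordinates $(p,q)$ on $\Lambda$, the condition $U(g)>0$ has the form $p\ge p_0$, $q\ge q_0$, $p+q\le r_0$. Hence the full hexagons form a lattice triangle, possibly empty. This set is connected, and its complement is connected and infinite.

Now fix $h$ labeled $5$. Its three squares contain the first two, the middle two, and the last two corners in the list. Across these squares lie three hexagons labeled $4$, with vectors
\[
U(h)+\mathbf 1_{1245},\qquad U(h)+\mathbf 1_{2356},\qquad U(h)+\mathbf 1_{1346}.
\]
We read off four facts.
\begin{enumerate}
\item The double vertices of $h$ are consecutive on $h$, because each index lies in three consecutive sets $S(v)$. Hence so are the other vertices of $h$.
\item If a vertex of $h$ is double, the hexagon across its square is full.
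\item If two of the three hexagons are full, the edge of $h$ between their squares has two double ends.
\item If all three hexagons are full, every vertex of $h$ is double.
\end{enumerate}
Any two neighbors in the triangular lattice lie around a common $h$. So (2) and (3) show that the double vertices induce a connected subgraph.

By (1), (2) and (4), each vertex that is not double is joined to a non-full hexagon by a path with no double vertex. By (1) and (2), neighboring non-full hexagons are joined in the same way. Thus each such vertex is joined to infinity without meeting a double vertex, and no cycle of double vertices encloses it.
\end{proof}

The hexahedron recurrence takes its initial values on the faces of $\T_4$. One step of it is a superurban renewal at a hexagon and its three squares, which is a sequence of six urban renewals \cite{KP}. Performing this step at all translates is a sequence of six toric mutations \cite[proof of Proposition 8.2]{LM20}. Since Theorem \ref{thm:six} allows independent variables on all faces, we obtain the following.

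\begin{corollary}\label{cor:hex}
With independent initial values on the faces of the $4$-$6$-$12$ graph, every value of the hexahedron recurrence, at an integer or a half-integer point, is given by \eqref{eq:main}.
\end{corollary}

The integer points were treated in \cite{KP}. The half-integer points are the first test case proposed in \cite{LM20} for the conjecture.

\begin{example}
For $z^{(4)}_{0,0,2}$ there is a hexagon $g$ labeled $4$ with $n-d(g)=(-1,1,-1,1,-1,1)$. The graph $\G(n)$ consists of $g$ and its three squares. The six vertices of $g$ are double, the other six are simple, and
\[
m(n)=x_1^2x_2^2x_3^2x_4^4x_5^3x_6^6.
\]
The six edges leaving $g$ have the types $1,1,2,2,0,0$ in cyclic order, and the two on any one square have different types.

In a configuration, each square uses either its outer edge or both of its edges leaving $g$. Suppose that $r$ given squares do the latter. The taut configurations then have total coefficient $4,2,1,1$ for $r=0,1,2,3$. Their weights give
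\[
z^{(4)}_{0,0,2}=\frac{(x_1x_2x_3+x_6^3)^2+3x_4x_5x_6(x_1x_2x_3+x_6^3)+3x_4^2x_5^2x_6^2+x_4^3x_5^3}{x_1x_2x_3x_4^2},
\]
in agreement with the algebraic formula \cite[Theorem 2.5]{LM20}.
\end{example}

\section{Open Questions}\label{sec:open}

\begin{problem}
Find a subtraction-free rule for $\nu(\omega)$ when $N\ge7$. Multiplicities are at most $\lfloor N/2\rfloor-1$, so triple vertices can first occur for octagons. There one expects the taut condition to select a single $SL_3$-web.
\end{problem}

\begin{problem}
By Theorem \ref{thm:six}, the terms of \eqref{eq:main} define a probability measure on taut configurations. Determine its limit shape as $(i,j,k)$ grows along a ray in \eqref{eq:range}. The axis of Model 4 is studied in \cite{KP}, and dimer regions with simple boundary are studied in \cite{BBG}.
\end{problem}

\begin{thebibliography}{BCG+}

\bibitem[AGPR]{AGPR} N. Affolter, M. Glick, P. Pylyavskyy, and S. Ramassamy, \emph{Vector-relation configurations and plabic graphs}, Selecta Math. 30 (2024).

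\bibitem[BCG+]{BCGMMW} E. Banaian, E. Catania, C. Gaetz, M. Moore, G. Musiker, and K. Wright, \emph{Twists, higher dimer covers, and web duality for Grassmannian cluster algebras}, arXiv:2507.15211.

\bibitem[BBG]{BBG} T. Berggren, A. Borodin, and T. George, \emph{Dimer models on astroidal zig-zag graphs}, arXiv:2605.03896.

\bibitem[CMN]{CMN} J. H.-H. Chiang, G. Musiker, and S. Nguyen, \emph{Minimal matchings for dP3 cluster variables}, arXiv:2409.05803.

\bibitem[Foc]{Fock} V. V. Fock, \emph{Inverse spectral problem for GK integrable system}, arXiv:1503.00289.

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[FHK+]{FHKVW} S. Franco, A. Hanany, K. Kennaway, D. Vegh, and B. Wecht, \emph{Brane dimers and quiver gauge theories}, J. High Energy Phys. (2006), no.~1, 096.

\bibitem[GLVY]{GLVY} Y. Gao, Z. Li, T.-D. Vuong, and L. Yang, \emph{Toric mutations in the $dP_2$ quiver and subgraphs of the $dP_2$ brane tiling}, arXiv:1611.05320.

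\bibitem[GGK]{GGK} T. George, A. Goncharov, and R. Kenyon, \emph{The inverse spectral map for dimers}, Math. Phys. Anal. Geom. 26 (2023).

\bibitem[GK]{GK} A. Goncharov and R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 747--813.

\bibitem[IU]{IU} A. Ishii and K. Ueda, \emph{A note on consistency conditions on dimer models}, arXiv:1012.5449.

\bibitem[Jen]{Jen} H. Jenne, \emph{Combinatorics of the double-dimer model}, Adv. Math. 392 (2021).

\bibitem[KO]{KO} R. Kenyon and N. Ovenhouse, \emph{Higher-rank dimer models}, arXiv:2312.03087.

\bibitem[KP]{KP} R. Kenyon and R. Pemantle, \emph{Double-dimers, the Ising model and the hexahedron recurrence}, J. Combin. Theory Ser. A 137 (2016), 27--63.

\bibitem[KW]{KW} R. Kenyon and D. Wilson, \emph{Combinatorics of tripartite boundary connections for trees and dimers}, Electron. J. Combin. 16 (2009), R112.

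\bibitem[LM17]{LM17} T. Lai and G. Musiker, \emph{Beyond Aztec castles: toric cascades in the $dP_3$ quiver}, Comm. Math. Phys. 356 (2017), 823--881.

\bibitem[LM20]{LM20} T. Lai and G. Musiker, \emph{Dungeons and Dragons: combinatorics for the $dP_3$ quiver}, Ann. Comb. 24 (2020), 257--309; arXiv:1805.09280.

\bibitem[LS]{LS} K. Lee and R. Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. 182 (2015), 73--125.

\bibitem[LMNT]{LMNT} M. Leoni, G. Musiker, S. Neel, and P. Turner, \emph{Aztec castles and the dP3 quiver}, arXiv:1308.3926.

\bibitem[MS]{MS} G. Muller and D. Speyer, \emph{The twist for positroid varieties}, Proc. Lond. Math. Soc. 115 (2017), 1014--1071.

\bibitem[Mus]{Mus} G. Musiker, \emph{Double-dimer configurations and quivers of $dP_3$ (del Pezzo) type}, talk on joint work with H. Jenne and T. Lai, Online Cluster Algebra Seminar, November 17, 2020.

\bibitem[OPS]{OPS} S. Oh, A. Postnikov, and D. Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015), 721--754.

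\bibitem[Spe]{Spe} D. Speyer, \emph{Perfect matchings and the octahedron recurrence}, J. Algebraic Combin. 25 (2007), 309--348.

\end{thebibliography}

\end{document}
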